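\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\R}{{\bf R}}

\title[A global Morawetz estimate for INLS with a potential]{A global Morawetz estimate and scattering for the 3D cubic focusing inhomogeneous NLS with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25; 35Q55}
\keywords{Inhomogeneous NLS; Focusing; Potential; Scattering; Morawetz estimate.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo, Wang and Yao on scattering below the ground state for
$$
iu_t+\Delta u-Vu+|x|^{-b}|u|^2u=0,\qquad (t,x)\in\R\times\R^3,
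$$
where $0<b<1$ and $V$ is repulsive. For one explicit weight, every localization error in the virial identity either has a good sign or is absorbed by the main term. This gives a spacetime bound on the whole time axis, from which scattering follows directly by Strichartz estimates. The proof uses neither concentration compactness nor Tao's scattering criterion, and it needs no radial symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&iu_t-Hu+|x|^{-b}|u|^2u=0,\qquad (t,x)\in\R\times\R^3,\\
&u(0)=u_0\in H^1(\R^3),
\end{aligned}\right.
\end{equation}
where $0<b<1$ and $H=-\Delta+V$. The potential is real, short range and repulsive:
\begin{equation}\label{V}
V\in K_0\cap L^{\frac32},\qquad |x||\nabla V|\in L^{\frac32},\qquad x\cdot\nabla V\le0 .
\end{equation}
Here $K_0$ is the closure of the bounded, compactly supported functions in the Kato norm $\sup_x\int|V(y)||x-y|^{-1}dy$. Such a potential lies in $L^{3/2}$ and is nonincreasing along almost every ray from the origin, so $V\ge0$.

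Scattering below the ground state has been proved for \eqref{eq} by two methods. The first is the concentration compactness method of Kenig--Merle \cite{KM}. It was used by Holmer--Roudenko \cite{HR} and Duyckaerts--Holmer--Roudenko \cite{DHR} for $V=0$, $b=0$, by Hong \cite{H} for $b=0$, and by Farah--Guzm\'an \cite{FG} and Miao--Murphy--Zheng \cite{MMZ} for $V=0$, $0<b<\frac12$. With this method Guo--Wang--Yao \cite{GWY} treated \eqref{eq} for all $0<b<1$, assuming that $V$ and $u_0$ are radial.

The second and shorter method is due to Dodson--Murphy \cite{DM}. It was adapted to radial solutions of the inhomogeneous equation by Campos \cite{Cam} and, with a potential, by Dinh \cite{Dinh}. Murphy \cite{Mur} observed that the decay of $|x|^{-b}$ can replace radial symmetry. His argument, for $V=0$ and $b<\frac12$, was extended by Campos--Cardoso \cite{CC}, and then to equations including \eqref{eq} by Meng--Wang--Xu \cite{MWX}. These three papers are the closest to the present one. They start from a virial identity, truncated in the manner of Ogawa--Tsutsumi \cite{OT}, which for $V=0$ gives
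\begin{equation}\label{old}
\int_0^T\!\!\int_{|x|\le R/2}|x|^{-b}|u|^4\,dx\,dt\lesssim R+TR^{-b}.
\end{equation}
Because of the last term, \eqref{old} gives local decay only along a sequence of times. Most of the work then goes into a scattering criterion of the type introduced by Tao \cite{Tao}. One propagates smallness of the local mass over a long interval, estimates the recent and the distant past in Duhamel's formula separately, and appeals to the small data theory. Our purpose is to remove the term that grows with $T$, which makes this whole step unnecessary.

The conserved mass and energy of \eqref{eq} are
$$
M(u)=\|u\|_2^2,\qquad E(u)=\frac12\|H^{\frac12}u\|_2^2-\frac14P(u),\qquad\text{where } P(u)=\int|x|^{-b}|u|^4dx,
$$
and $E_0$ denotes the energy with $V=0$. Let $s_c=\frac{1+b}2$, let $Q$ be the positive radial ground state of $\Delta Q-Q+|x|^{-b}Q^3=0$, and put
$$
\mathcal E=M(Q)^{1-s_c}E_0(Q)^{s_c},\qquad \mathcal K=\|Q\|_2^{2(1-s_c)}\|\nabla Q\|_2^{2s_c}.
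$$
We consider data satisfying
\begin{equation}\label{below}
M(u_0)^{1-s_c}E(u_0)^{s_c}<\mathcal E,\qquad \|u_0\|_2^{2(1-s_c)}\|H^{\frac12}u_0\|_2^{2s_c}<\mathcal K .
\end{equation}
The first result is the estimate that replaces \eqref{old}.

\begin{theorem}\label{th1}
Let $0<b<1$, let $V$ satisfy \eqref{V}, and let $u_0\in H^1(\R^3)$ satisfy \eqref{below}. Then the solution $u$ of \eqref{eq} is global and bounded in $H^1$, and for every sufficiently large $R$,
\begin{equation}\label{mor}
\int_{\R}\Big\|\nabla\Big[\Big(1+\frac{|x|}R\Big)^{-s_c}u(t)\Big]\Big\|_2^2\,dt<\infty .
\end{equation}
\end{theorem}

From it we deduce the scattering theorem.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, there exist $\phi_\pm\in H^1(\R^3)$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}\phi_\pm\|_{H^1}=0 .
$$
\end{theorem}

\begin{remark}
(i) For radial $V$ and $u_0$, Theorem \ref{th2} is the main theorem of Guo--Wang--Yao \cite[Theorem 1.2]{GWY}. Without symmetry, scattering to $e^{-itH}$ was obtained in \cite{MWX}. Our contribution is the proof. We do not discuss the blow-up results of \cite{GWY}.

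(ii) Besides the inequalities of Sobolev and Hardy, we quote three results, all of which the earlier proofs also use: Hong's linear estimates for $H$, the local theory, and the sharp Gagliardo--Nirenberg inequality. Only admissible Strichartz pairs occur.
\end{remark}

To prove \eqref{mor} we take a radial virial weight $a$ with $a''=\chi^2$, where $\chi=(1+|x|/R)^{-s_c}$, and we express the virial identity in terms of $v=\chi u$. The linear error is then $2\int(\log\chi)''|v|^2$, which is nonnegative. The nonlinear error is at most $CR^{-b}\int|u|^2|v|^2$, which is a small multiple of the main term $\|\nabla v\|_2^2$. The exponent $2s_c=1+b$ is large enough for $\nabla a$ to be bounded and small enough for this absorption.

The two devices involved have precedents. The substitution $v=\chi u$ with $a''=\chi^2$, followed by absorption of the nonlinearity, was used by Kowalczyk--Martel--Mu\~noz \cite{KMM} for small solutions of wave equations in one dimension. Weights with $a''\sim|x|^{-1-\varepsilon}$ are familiar from local smoothing estimates; see for instance Tao--Visan--Zhang \cite[Section 7]{TVZ}. To our knowledge they have not been combined before to treat large solutions of \eqref{eq}. In a related spirit, Su--Zhao \cite{SZ} recently used an explicit convex weight and the ground state gap in an interaction Morawetz estimate for the energy-critical NLS.

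Section 2 contains the linear estimates, the nonlinear estimates and the local theory. Global existence is shown in Section 3. We prove Theorem \ref{th1} in Section 4 and Theorem \ref{th2} in Section 5.

\medskip
\textbf{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $W^{s,p}$ for the Bessel potential spaces, and $F(u)=|x|^{-b}|u|^2u$. The relation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $b$ and $V$. In Sections 4 and 5 they may also depend on $\sup_t\|u(t)\|_{H^1}$. A pair $(q,p)$ is admissible if $\frac2q+\frac3p=\frac32$ and $2\le p\le6$.

\section{Preliminaries}

We begin with the linear estimates. The first rests on \cite{BG} and \cite{KT}.

\begin{lemma}[{Hong \cite[Section 2.1]{H}}]\label{hong}
Let $0\le V\in K_0\cap L^{3/2}$. If $iw_t-Hw=G$ on an interval $I\ni t_0$ and $(q,p)$ is admissible, then
\begin{equation}\label{str0}
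\|w\|_{L^q(I;L^p)}\lesssim\|w(t_0)\|_2+\|G\|_{L^2(I;L^{6/5})},
\end{equation}
with a constant independent of $I$. Moreover,
\begin{equation}\label{equiv}
\|(1+H)^{\frac s2}f\|_p\sim\|f\|_{W^{s,p}}\qquad\text{for } 0\le s\le2,\quad 1<p<\tfrac3s .
\end{equation}
\end{lemma}

Applying \eqref{str0} to $(1+H)^{s/2}w$ and using \eqref{equiv}, we get, for admissible $(q,p)$,
\begin{equation}\label{str}
\|w\|_{L^q(I;W^{s,p})}\lesssim\|w(t_0)\|_{H^1}+\|G\|_{L^2(I;W^{1,6/5})}\qquad\text{if } 0\le s\le1,\quad sp<3 .
\end{equation}
The next lemma lets us pass from $e^{-itH}$ to the free evolution. Its $L^2$ part is the argument of \cite[Section 2.1]{H}.

\begin{lemma}\label{wave}
The operators $\Omega(t)=e^{-it\Delta}e^{-itH}$ are uniformly bounded on $H^1$ and converge strongly on $H^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{equiv} with $p=2$, they are uniformly bounded on $H^1$ and on $H^{5/4}$. Since $\Omega'(t)=-ie^{-it\Delta}Ve^{-itH}$, the estimate \eqref{str0}, used for $-\Delta$ and then for $H$, gives
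$$
\|\Omega(t_2)f-\Omega(t_1)f\|_2\lesssim\|V\|_{3/2}\|e^{-itH}f\|_{L^2([t_1,t_2];L^6)}\to0\qquad(t_1,t_2\to\infty).
$$
By interpolation, $\Omega(t)f$ converges in $H^1$ when $f\in H^{5/4}$. The general case follows by density.
\end{proof}

From now on we fix $\sigma=\frac{3+b}4<1$ and $\theta=\min\{\frac b2,\frac{1-b}4\}>0$. The first of the following estimates is in the style of \cite{Mur} and \cite{GWY}.

\begin{lemma}\label{nonlin}
For all $L\ge1$, with constants independent of $L$,
\begin{align}
\|F(f)\|_{W^{1,6/5}}&\lesssim\big\||x|^{-\frac b2}f\big\|_6^2\,\|f\|_{H^1},\label{n1}\\
\big\||x|^{-\frac b2}f\big\|_6&\lesssim L^{-\theta}\|f\|_{W^{\sigma,3}}+L^{\frac b2}\|f\|_{L^6(|x|\le L)} .\label{n2}
\end{align}
\end{lemma}

\begin{proof}
We have
$$
|F(f)|+|\nabla F(f)|\lesssim|x|^{-b}|f|^2\big(|f|+|\nabla f|+|x|^{-1}|f|\big).
$$
By Hardy's inequality the last factor has $L^2$ norm $\lesssim\|f\|_{H^1}$, so \eqref{n1} follows from H\"older's inequality.

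For \eqref{n2}, note that $W^{\sigma,3}\subset L^6\cap L^{12/(1-b)}$. The region $|x|\le1/L$ contributes at most
$$
\big\||x|^{-\frac b2}\big\|_{L^{12/(1+b)}(|x|\le1/L)}\|f\|_{12/(1-b)}\lesssim L^{-\frac{1-b}4}\|f\|_{W^{\sigma,3}},
$$
and the region $|x|\ge L$ at most $L^{-b/2}\|f\|_6$. In between, $|x|^{-b/2}\le L^{b/2}$.
\end{proof}

\begin{lemma}[{Local theory; see Dinh \cite[Section 2.3]{Dinh}}]\label{lwp}
Let $(q,p)=(\frac8{1+b},\frac{12}{5-b})$. For $u_0\in H^1$, problem \eqref{eq} has a unique solution in $C(I;H^1)\cap L^q(I;W^{1,p})$, where $I=[-T,T]$ and $T>0$ depends only on a bound for $\|u_0\|_{H^1}$. Mass and energy are conserved.
\end{lemma}

This pair is admissible, $p<3$, and $W^{1,p}\subset W^{\sigma,3}$. Hence \eqref{n2} with $L=1$ gives
\begin{equation}\label{finite}
\big\||x|^{-\frac b2}u\big\|_{L^4(I;L^6)}\lesssim|I|^{\frac{1-b}8}\|u\|_{L^q(I;W^{1,p})}<\infty
\end{equation}
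on every compact interval $I$ of existence. (Together with \eqref{str} and the trilinear form of \eqref{n1}, this inequality also provides the contraction estimate behind Lemma \ref{lwp}.)

\section{Criteria for global well-posedness}

Farah \cite{Far} proved the sharp Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
P(f)\le\frac4{(3+b)\mathcal K}\|f\|_2^{1-b}\|\nabla f\|_2^{3+b},\qquad f\in H^1,
\end{equation}
and the identity $E_0(Q)=\frac{s_c}{3+b}\|\nabla Q\|_2^2$. The latter says that $\mathcal E=(\frac{s_c}{3+b})^{s_c}\mathcal K$. We recall the standard consequence, which goes back to \cite{KM,HR}.

\begin{lemma}\label{trap}
Under the assumptions of Theorem \ref{th1}, $u$ is global and bounded in $H^1$. With $\omega=M(u_0)^{1-s_c}E(u_0)^{s_c}/\mathcal E<1$, we have
\begin{equation}\label{gap}
\|u(t)\|_2^{1-b}\|\nabla u(t)\|_2^{1+b}\le\omega\mathcal K\qquad\text{for all } t\in\R .
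\end{equation}
\end{lemma}

\begin{proof}
Let $y(t)=\mathcal K^{-1}\|u(t)\|_2^{1-b}\|H^{1/2}u(t)\|_2^{1+b}$, so that $y(0)<1$. Since $V\ge0$, we have $\|\nabla u\|_2\le\|H^{1/2}u\|_2$. At any time when $y(t)\le1$, \eqref{GN} therefore gives
$$
E(u_0)\ge\Big(\frac12-\frac{y(t)}{3+b}\Big)\|H^{\frac12}u(t)\|_2^2\ge\frac{s_c}{3+b}\|H^{\frac12}u(t)\|_2^2 .
$$
Raising this to the power $s_c$ and multiplying by $M(u_0)^{1-s_c}$ yields $y(t)\le\omega$. By continuity, $y\le\omega$ throughout the lifespan. The displayed inequality then bounds $u$ in $H^1$, and $u$ is global by Lemma \ref{lwp}.
\end{proof}

\section{The global Morawetz estimate}

Write $r=|x|$, with primes denoting derivatives in $r$. For $R\ge1$ define the radial functions
$$
\chi(r)=\Big(1+\frac rR\Big)^{-\frac{1+b}2},\qquad \psi(r)=\frac1r\int_0^r\chi(\tau)^2d\tau,\qquad a(r)=\int_0^r\tau\psi(\tau)\,d\tau .
$$
Then $\nabla a=\psi x$. The Hessian of $a$ has eigenvalue $a''=\chi^2$ in the radial direction and $\psi$ in the tangential directions, so $\Delta a=\chi^2+2\psi$. The function $\psi$ is smooth on $[0,\infty)$, and $r\psi$, $\psi'$, $r\psi''$ are bounded. Thus $\nabla a\in W^{2,\infty}(\R^3)$. In particular $\Delta^2a$ has no singular part at the origin, and it is the function
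$$
\Delta^2a=a''''+\frac4ra'''=(\chi^2)''+\frac4r(\chi^2)'=O\Big(\frac1r\Big).
$$

\begin{lemma}\label{weight}
For $r>0$ the following hold.

(i) $\chi^2\le\psi\le\min\{1,\frac R{br}\}$.

(ii) $4\chi\Delta\chi-\Delta^2a\ge0$.

(iii) $r^{-b}(\psi-\chi^4)\le\frac{16}bR^{-b}\chi^2$.
\end{lemma}

\begin{proof}
(i) The function $\chi$ decreases from $1$, and $\int_0^\infty\chi^2d\tau=R/b$.

(ii) The terms containing $1/r$ cancel:
\begin{align*}
4\chi\Delta\chi-\Delta^2a&=4\chi\chi''+\frac8r\chi\chi'-\Big(2\chi\chi''+2(\chi')^2+\frac8r\chi\chi'\Big)\\
&=2\chi^2(\log\chi)''=\frac{(1+b)\chi^2}{(R+r)^2}.
\end{align*}

(iii) Put $\rho=r/R$. If $\rho\le1$, then $\psi-\chi^4\le1-(1+\rho)^{-4}\le4\rho\le16\rho^b\chi^2$, because $\chi^2\ge\frac14$. If $\rho\ge1$, then (i) gives $\rho^{-b}\psi\le\frac1b\rho^{-1-b}\le\frac4b\chi^2$.
\end{proof}

The next lemma is the usual virial identity. We include a proof because neither $a$ nor $V$ is smooth. Subscripts denote partial derivatives, and repeated indices are summed.

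\begin{lemma}\label{virial}
Let $u\in C(\R;H^1)$ solve \eqref{eq}, and let $Z(t)=2\Im\int\bar u\,\nabla a\cdot\nabla u\,dx$. Then
\begin{equation}\label{vir}
\begin{split}
Z'(t)={}&4\Re\int a_{jk}\bar u_ju_k\,dx-\int\Delta^2a\,|u|^2dx\\
&-2\int\psi\,(x\cdot\nabla V)|u|^2dx-\int(\Delta a+b\psi)|x|^{-b}|u|^4dx .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $A=2\nabla a\cdot\nabla+\Delta a$, which is skew-symmetric, and let $G=Vu-F(u)$. For a standard mollifier $\eta_\varepsilon$, the function $w=\eta_\varepsilon*u$ solves $iw_t=-\Delta w+\eta_\varepsilon*G$. Integration by parts gives
\begin{align*}
\frac d{dt}\Im\int\bar w\,Aw&=2\Re\int\overline{(-\Delta w+\eta_\varepsilon*G)}\,Aw\\
&=4\Re\int a_{jk}\bar w_jw_k-\int\Delta^2a\,|w|^2+2\Re\int\overline{\eta_\varepsilon*G}\,Aw .
\end{align*}
We integrate in time and let $\varepsilon\to0$. Only the last term needs comment. Sobolev's inequality gives $\||x|V\|_3\lesssim\||x|\nabla V\|_{3/2}+\|V\|_{3/2}$. Also $|\nabla a|\le\min\{|x|,R/b\}$. Hence $G\in L^{6/5}$ and $G\nabla a\in L^2$, locally uniformly in $t$. Since $\nabla a$ is Lipschitz, Young's inequality gives
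$$
\|(\eta_\varepsilon*G)\nabla a-\eta_\varepsilon*(G\nabla a)\|_2\lesssim\big\||x|\eta_\varepsilon\big\|_{3/2}\|G\|_{6/5}\lesssim\|G\|_{6/5},
$$
and the left side tends to zero by density. So $(\eta_\varepsilon*G)\nabla a\to G\nabla a$ in $L^2$ and $\eta_\varepsilon*G\to G$ in $L^{6/5}$, and the last term converges boundedly to $2\Re\int\bar G\,Au$. Finally,
$$
2\Re\int\bar G\,Au=2\int V\operatorname{div}(|u|^2\nabla a)-\int|x|^{-b}\big(\nabla a\cdot\nabla|u|^4+2\Delta a\,|u|^4\big).
$$
This equals the second line of \eqref{vir}. Indeed, for functions in $C_c^\infty(\R^3\setminus\{0\})$ we integrate by parts, and both expressions are continuous on $H^1$, where such functions are dense.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
By Lemma \ref{trap}, only \eqref{mor} remains to be proved. Let $v=\chi u$. All constants below are independent of $t$ and $R$.

By Lemma \ref{weight}(i), the Hessian of $a$ is at least $\chi^2$ times the identity, and $\Delta a+b\psi\le(3+b)\psi$. The potential term in \eqref{vir} is nonnegative by \eqref{V}. Moreover, an integration by parts gives
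$$
\int\chi^2|\nabla u|^2dx=\|\nabla v\|_2^2+\int\chi\Delta\chi\,|u|^2dx .
$$
Using Lemma \ref{weight}(ii) and then Lemma \ref{weight}(iii), we deduce from \eqref{vir} that
\begin{equation}\label{key}
\begin{split}
Z'(t)&\ge4\|\nabla v\|_2^2-(3+b)\int\psi|x|^{-b}|u|^4dx\\
&\ge4\|\nabla v\|_2^2-(3+b)P(v)-CR^{-b}\int|u|^2|v|^2dx .
\end{split}
\end{equation}
Both negative terms are controlled by the first term. We have $\|v\|_2\le\|u\|_2$ and $\|\nabla v\|_2\le\|\nabla u\|_2+R^{-1}\|u\|_2$, so \eqref{GN} and \eqref{gap} give
$$
(3+b)P(v)\le(4\omega+CR^{-1})\|\nabla v\|_2^2 .
$$
By the inequalities of H\"older and Sobolev,
$$
\int|u|^2|v|^2dx\le\|u\|_3^2\|v\|_6^2\le C\|\nabla v\|_2^2 .
$$
For all sufficiently large $R$ it follows that
$$
Z'(t)\ge2(1-\omega)\|\nabla v(t)\|_2^2\qquad\text{for all } t\in\R .
$$
On the other hand, $|Z(t)|\le\frac{2R}b\|u(t)\|_2\|\nabla u(t)\|_2\le CR$. Integrating over $\R$ proves \eqref{mor}. \hfill$\Box$

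\section{Scattering result}

\noindent{\bf Proof of Theorem \ref{th2}.}
Since $\bar u(-t)$ also solves the equation, it suffices to consider $t\to+\infty$. By \eqref{mor} and Sobolev's inequality, $\chi u\in L^2(\R;L^6)$. Also $u\in L^\infty(\R;L^6)$, and $\chi$ is bounded below on every ball. Hence
\begin{equation}\label{local}
\|u\|_{L^4(\R;L^6(|x|\le L))}<\infty\qquad\text{for every } L\ge1 .
\end{equation}

For $t\ge T$ put $N(t)=\||x|^{-b/2}u\|_{L^4([T,t];L^6)}$. By \eqref{finite}, $N$ is finite and continuous, and $N(T)=0$. The estimate \eqref{n1}, followed by \eqref{str} with $(q,p,s)=(4,3,\sigma)$, gives
\begin{equation}\label{FN}
\|F(u)\|_{L^2([T,t];W^{1,6/5})}\lesssim N(t)^2,\qquad \|u\|_{L^4([T,t];W^{\sigma,3})}\lesssim1+N(t)^2 .
\end{equation}
Inserting the second bound into \eqref{n2}, we obtain
$$
N(t)\le CL^{-\theta}\big(1+N(t)^2\big)+CL^{\frac b2}\|u\|_{L^4([T,\infty);L^6(|x|\le L))},
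$$
with $C$ independent of $L$, $T$ and $t$. Choose $L$ so that $CL^{-\theta}\le\frac14$. Then use \eqref{local} to choose $T$ so that the last term is at most $\frac14$. Now $N\le\frac12+\frac14N^2$, so $N$ never takes the value $1$. By continuity, $N(t)<1$ for all $t\ge T$.

The first bound in \eqref{FN} therefore shows that $F(u)\in L^2([T,\infty);W^{1,6/5})$. By Duhamel's formula, \eqref{equiv}, and \eqref{str} with $(q,p,s)=(\infty,2,1)$,
$$
\|e^{it_2H}u(t_2)-e^{it_1H}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L^2([t_1,t_2];W^{1,6/5})}\to0\qquad(t_1,t_2\to\infty).
$$
Thus $e^{itH}u(t)$ converges in $H^1$. By Lemma \ref{wave}, so does $e^{-it\Delta}u(t)=\Omega(t)e^{itH}u(t)$, and its limit is the required $\phi_+$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BG} M. Beceanu and M. Goldberg, Schr\"odinger dispersive estimates for a scaling-critical class of potentials, \emph{Comm. Math. Phys.}, 314(2012), pp. 471--481.

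\bibitem{Cam} L. Campos, Scattering of radial solutions to the inhomogeneous nonlinear Schr\"odinger equation, \emph{Nonlinear Anal.}, 202(2021), 112118.

\bibitem{CC} L. Campos and M. Cardoso, A virial-Morawetz approach to scattering for the non-radial inhomogeneous NLS, \emph{Proc. Amer. Math. Soc.}, 150(2022); arXiv:2104.11266.

\bibitem{Dinh} V. D. Dinh, Global dynamics for a class of inhomogeneous nonlinear Schr\"odinger equations with potential, \emph{Math. Nachr.}, 294(2021); arXiv:1909.12836.

\bibitem{DM} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the 3D radial focusing cubic NLS, \emph{Proc. Amer. Math. Soc.}, 145(2017), pp. 4859--4867.

\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation, \emph{Math. Res. Lett.}, 15(2008), pp. 1233--1250.

\bibitem{Far} L. G. Farah, Global well-posedness and blow-up on the energy space for the inhomogeneous nonlinear Schr\"odinger equation, \emph{J. Evol. Equ.}, 16(2016), pp. 193--208.

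\bibitem{FG} L. G. Farah and C. M. Guzm\'an, Scattering for the radial 3D cubic focusing inhomogeneous nonlinear Schr\"odinger equation, \emph{J. Differential Equations}, 262(2017), pp. 4175--4231.

\bibitem{GWY} Q. Guo, H. Wang and X. Yao, Scattering and blow-up criteria for 3D cubic focusing nonlinear inhomogeneous NLS with a potential, arXiv:1801.05165.

\bibitem{HR} J. Holmer and S. Roudenko, A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation, \emph{Comm. Math. Phys.}, 282(2008), pp. 435--467.

\bibitem{H} Y. Hong, Scattering for a nonlinear Schr\"odinger equation with a potential, \emph{Commun. Pure Appl. Anal.}, 15(2016), pp. 1571--1601; arXiv:1403.3944.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.}, 120(1998), pp. 955--980.

\bibitem{KM} C. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.}, 166(2006), pp. 645--675.

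\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Nonexistence of small, odd breathers for a class of nonlinear wave equations, \emph{Lett. Math. Phys.}, 107(2017), pp. 921--931.

\bibitem{MWX} F. Meng, S. Wang and C. Xu, Long time behaviors for the inhomogeneous NLS with a potential in $\R^3$, arXiv:2107.06094.

\bibitem{MMZ} C. Miao, J. Murphy and J. Zheng, Scattering for the non-radial inhomogeneous NLS, \emph{Math. Res. Lett.}, 28(2021), pp. 1481--1504.

\bibitem{Mur} J. Murphy, A simple proof of scattering for the intercritical inhomogeneous NLS, \emph{Proc. Amer. Math. Soc.}, 150(2022), pp. 1177--1186.

\bibitem{OT} T. Ogawa and Y. Tsutsumi, Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation, \emph{J. Differential Equations}, 92(1991), pp. 317--330.

\bibitem{SZ} Q. Su and Z. Zhao, Scattering below the ground state for the three-dimensional focusing energy-critical NLS, arXiv:2609.30228.

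\bibitem{Tao} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, \emph{Dyn. Partial Differ. Equ.}, 1(2004), pp. 1--48.

\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, Global well-posedness and scattering for the defocusing mass-critical nonlinear Schr\"odinger equation for radial data in high dimensions, \emph{Duke Math. J.}, 140(2007), pp. 165--202.

\end{thebibliography}
\end{document}
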